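\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{H^{S^1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Mc}{\mathcal{MC}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bW}{\overline{\mathcal{W}}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\fm}{\mathfrak{m}_\ast}
\newcommand{\fe}{\mathfrak{e}_\ast}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{String Bracket and Fiber Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

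\begin{document}

\begin{abstract}
Let $M$ be a closed oriented manifold of even dimension, carrying a flat $\Gl(n,\R)$- or $\Gl(n,\C)$-bundle. Abbaspour and Zeinalian, following Cattaneo, Fr\"ohlich and Pedrini, showed that the trace of the generalized holonomy takes the string bracket on $\HS_{2\ast}(LM)$ to the Poisson bracket on the Maurer--Cartan moduli space. We give a short proof by calculus on finite-dimensional manifolds. Every equivariant class is carried by a family of loops whose base point map is a submersion. The Hamiltonian vector field is then the fiber integral of the holonomy, and the equality of the brackets is Fubini's theorem. The formula for the orthogonal, unitary and symplectic groups follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed curve $\gamma$ on a closed oriented surface defines a function $f_\gamma$ on the moduli space of flat $\Gl(n)$-connections, namely the trace of the holonomy. Goldman \cite{G} proved that
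\[
\{f_\gamma,f_\lambda\}=\sum_{p\in\gamma\cap\lambda}\varepsilon(p;\gamma,\lambda)\,f_{\gamma_p\lambda_p}
\]
for transverse curves, where $\varepsilon(p;\gamma,\lambda)$ is the sign of the intersection and $\gamma_p\lambda_p$ is the concatenation at $p$. Chas and Sullivan \cite{CS} extended the operation on the right to the string bracket on the equivariant homology of the free loop space $LM$ of any closed oriented manifold $M$.

Suppose that $M$ has even dimension and that $G\to P\to M$ is a principal bundle with a flat connection $\nabla$. The odd forms with values in $\mathrm{ad}P$ that solve the Maurer--Cartan equation have a symplectic moduli space $\Mc$ \cite{GG}. Each solution has a generalized holonomy \cite{CR}, whose trace can be integrated over a class $a\in\HS_{2\ast}(LM)$. This gives a function $\Psi_a$ on $\Mc$. We prove the following result of Abbaspour and Zeinalian \cite[Theorem 7.4]{AZ}, including the fact that $\Psi$ is well defined.

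\begin{mainthm}
Let $G$ be $\Gl(n,\R)$ or $\Gl(n,\C)$. Then $\Psi:\HS_{2\ast}(LM)\to\cO(\Mc)$ is a Lie algebra homomorphism: $\{\Psi_a,\Psi_b\}=\Psi_{[a,b]}$ for all $a,b$.
\end{mainthm}

The first version of the theorem is due to Cattaneo, Fr\"ohlich and Pedrini \cite{CFP}, who work in the BRST formalism with a current supported on intersecting strings. The proof in \cite{AZ} sets up equivariant de Rham theory on $LM$, and obtains closedness and gauge invariance from two computations with faces of simplices. It then finds the Hamiltonian vector field using a theorem of Getzler, Jones and Petrack \cite{GJP} and Poincar\'e duality twisted by a Maurer--Cartan element. Abbaspour, Tradler and Zeinalian \cite{ATZ} prove an analogue for negative cyclic cohomology. They recover the theorem from it by means of \cite{GJP} and Merkulov's comparison of the loop product with the Hochschild cup product \cite{Me}. Brav and Rozenblyum have announced an extension to Calabi--Yau categories \cite{BR}.

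We keep Goldman's plan, which is to find two Hamiltonian vector fields and pair them, but we need none of this machinery. Two observations replace it. First, truncating Fourier series moves any equivariant cycle into a finite-dimensional $S^1$-manifold $Q$ of loops whose base point map $e:Q\to M$ is a submersion. There the cycle is given by a compactly supported form $\eta_a$, and the Hamiltonian vector field is the explicit smooth form
\[
X_a=e_\ast(\eta_aW_\alpha),
\]
where $W_\alpha$ is the holonomy. Pairing two such forms gives an integral over $Q\times_MQ$, the manifold that carries the string bracket. Second, on $Q$ the holonomy is the time-one flow of $D\iota+\iota D$, where $D=d_\nabla+\alpha$ and $\iota$ is contraction with the rotation field. Equivariance, closedness and the first variation can all be read off from this, with no manipulation of iterated integrals.

The use of compactly supported forms on submersive families of loops, with the loop product as a fiber product, is taken from Irie's de Rham chains \cite{I1,I2}; see Wang \cite{W} for an equivariant theory. We use only the idea and prove what we need. Parallel transport of superconnections is treated by a differential equation in \cite{Ig}, and Proposition \ref{cartan}(ii) appears for $\mathbb Z$-graded connections in \cite{AS}. The other properties of the holonomy in Section \ref{sec-hol} are also known \cite{Ch,CFP,AZ}; our derivation rests on the classical formulas of Cartan and Duhamel. The results we quote without proof are textbook facts on Poincar\'e duality with real coefficients, Thom classes and fiber integration.

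Sections \ref{sec-string} and \ref{sec-mc} define the two brackets. Section \ref{sec-cycles} constructs $Q$, and Section \ref{sec-hol} treats the holonomy. The theorem is proved in Section \ref{sec-ham}, and Section \ref{sec-unor} deduces the formula for the other groups considered in \cite{AZ}.

\section{String bracket}\label{sec-string}

Throughout, $M$ is closed, oriented and of even dimension $m$. Homology has real coefficients. This covers integral classes too, since $\Psi$ and the bracket are compatible with the change of coefficients. We omit wedge signs, and an integral selects the component of the appropriate degree.

The circle $S^1=\R/\mathbb Z$ acts on $LM=C^\infty(S^1,M)$ by $\phi_t\gamma=\gamma(\,\cdot+t)$, and $\HS_\ast(LM)=H_\ast(LM\times_{S^1}S^\infty)$. The projection and the transfer of the circle bundle $LM\times S^\infty\to LM\times_{S^1}S^\infty$ give maps
\[
\fe:H_\ast(LM)\to\HS_\ast(LM),\qquad \fm:\HS_\ast(LM)\to H_{\ast+1}(LM).
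\]

Let $ev(\gamma)=\gamma(0)$. Let $\cN$ be a tubular neighborhood of the diagonal $\Delta:M\to M\times M$, with Thom form $u$. Capping with $(ev\times ev)^\ast u$, and then retracting $(ev\times ev)^{-1}\cN$ onto $LM\times_MLM$, defines the Pontrjagin--Thom map \cite{CJ}
\[
\tau:H_\ast(LM\times LM)\to H_{\ast-m}(LM\times_MLM).
\]
Let $\varepsilon:LM\times_MLM\to LM$ be concatenation, made smooth by a fixed reparametrization of $[0,1]$ whose derivatives all vanish at both ends. The loop product, and the string bracket of even classes, are
\begin{equation}\label{bracket}
x\bullet y=\varepsilon_\ast\tau(x\times y),\qquad [a,b]=\fe(\fm a\bullet\fm b).
\end{equation}

The two signs of $u$ give opposite brackets. We make the choice implicit in \cite{AZ}, which yields Goldman's bracket on a surface: for odd-dimensional cycles $x,y$ in $M$, the integral $\int_{x\times y}u$ is the intersection number $x\cdot y$. The intersection number of $x\times y$ with the diagonal is $(-1)^{\dim y}x\cdot y$, so this means that
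\begin{equation}\label{thom}
\int_{\cN}u\,\theta=-\int_M\Delta^\ast\theta\qquad\text{for closed forms $\theta$ on $\cN$.}
\end{equation}

\section{Poisson bracket on the Maurer--Cartan moduli space}\label{sec-mc}

We recall the definitions from \cite{GG,AZ}. Let $G=\Gl(n,\R)$ or $\Gl(n,\C)$, and let $E$ be the flat vector bundle associated with $P$, so that $\mathrm{ad}P=\End E$. We write $\tr$ for the real part of the trace. Split $\cL=\Omega^\ast(M,\End E)$ into its even and odd parts $\cL_0$ and $\cL_1$, and put
\[
\omega(x,y)=\int_M\tr(xy),\qquad \MC=\{\alpha\in\cL_1\mid d_\nabla\alpha+\alpha^2=0\},\qquad d_\alpha=d_\nabla+[\alpha,\cdot\,].
\]
The form $\omega$ is nondegenerate on $\cL_0$ and on $\cL_1$, and is skew on $\cL_1$. An element $c$ of the gauge Lie algebra $\cL_0$ acts by the vector field $\alpha\mapsto-d_\alpha c$. The moduli space $\Mc$ is the quotient of $\MC$, formally completed at $0$, by this action. Thus an element of $\cO(\Mc)$ is the restriction to $\MC$ of a power series $f$ on $\cL_1$ such that $df_\alpha(d_\alpha c)=0$ for $\alpha\in\MC$ and $c\in\cL_0$.

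The tangent space of $\Mc$ at $\alpha$ is the odd cohomology of $d_\alpha$. A \emph{Hamiltonian vector} of $f$ at $\alpha$ is an odd $d_\alpha$-cocycle $X_f$ with $\omega(X_f,h)=df_\alpha(h)$ for every odd $d_\alpha$-cocycle $h$. The Poisson bracket is
\[
\{f,g\}(\alpha)=\omega(X_f,X_g).
\]
It equals both $df_\alpha(X_g)$ and $-dg_\alpha(X_f)$, so it does not depend on the choice of $X_f$ or $X_g$.

The scheme $\MC$ need not be reduced. We therefore allow elements of $\cL$ to have coefficients in any finite-dimensional commutative $\R$-algebra $R$, with all operations extended $R$-linearly. This changes nothing in the proofs and is suppressed in the notation. It ensures that our identities hold on the formal scheme as well as at all real points.

\section{Cycles on free loop spaces}\label{sec-cycles}

A \emph{family of loops} is a finite-dimensional manifold $K$ with a smooth map $K\to LM$, that is, a smooth map $\gamma:K\times S^1\to M$. Its base point map is $e=\gamma(\cdot,0)$. Following Chen \cite{Ch}, we describe a form on $LM$ by its pullbacks to all families, and likewise on $LM\times_{S^1}S^\infty$. As usual, homology is computed with smooth singular chains, and closed forms pair with it by integration.

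We use two standard facts about an oriented manifold $K$, not necessarily compact (see \cite{BT}). The first is Poincar\'e duality. A closed, compactly supported form $\eta$ determines a unique class $[K,\eta]\in H_\ast(K)$ whose pairing with every closed form $\theta$ is $\int_K\eta\,\theta$, and every class arises in this way. When $K$ maps to another space, we use the same symbol for the image of this class.

The second is fiber integration. Let $p:K\to K'$ be a submersion of oriented manifolds, and orient its fibers $F$ so that $K$ is locally $F\times K'$. If $p$ is proper on the support of a form $\beta$, then integration over the fibers gives a smooth form $p_\ast\beta$, which is closed if $\beta$ is. When $\beta$ or $h$ has compact support,
\begin{equation}\label{proj}
\int_{K'}(p_\ast\beta)\,h=\int_K\beta\;p^\ast h.
\end{equation}
The same construction applies to forms with values in a bundle pulled back from $K'$.

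\begin{lem}\label{family}
Let $a,b\in\HS_\ast(LM)$. There are a principal circle bundle $\pi:Q\to B$ over an oriented manifold of even dimension and a smooth equivariant map $Q\to LM\times S^\infty$, such that $e:Q\to M$ is a submersion and $a,b$ lie in the image of $H_\ast(B)$.
\end{lem}

\begin{proof}
Embed $M$ in some $\C^k$, and let $r:O\to M$ be the projection of an open tubular neighborhood. Let $\Lambda_N$ be the set of trigonometric polynomials $p(t)=\sum_{|j|\le N}c_je^{2\pi ijt}$, with $c_j\in\C^k$, whose image lies in $O$. It is a rotation-invariant open subset of a complex vector space. Put
\[
Q=\Lambda_N\times S^{2N+1},\qquad B=Q/S^1,
\]
and map $(p,z)$ to $(r\circ p,z)$. The action on $Q$ is free, and $B$ is oriented and of even dimension. The map $e(p,z)=r(p(0))$ is a submersion, as one sees by varying $c_0$.

Cycles representing $a$ and $b$ lie in $C/S^1$ for some compact invariant set $C\subset LM\times S^{2N_0+1}$. The $N$-th Fourier partial sum $\gamma\mapsto\gamma_N$ is continuous and commutes with rotation. Also $\|\gamma-\gamma_N\|_\infty\le\|\gamma''\|_\infty/N$, because the $j$-th coefficient has norm at most $\|\gamma''\|_\infty/(2\pi j)^2$. So for large $N\geq N_0$, the formula $\bigl(r\circ((1-s)\gamma+s\gamma_N),z\bigr)$ makes sense for all $(\gamma,z)\in C$ and $s\in[0,1]$. It is an equivariant homotopy from the inclusion of $C$ to a map that factors through $Q$.
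\end{proof}

Fix even classes $a,b$ and such a bundle, and orient $Q$ locally as $S^1\times B$. Write $a=[B,\eta_a]$ and $b=[B,\eta_b]$. The forms $\eta_a,\eta_b$ are even, and we use the same letters for their pullbacks to $Q$. The transfer is natural and is adjoint to $\pi_\ast$, so
\[
\fm a=[Q,\eta_a],\qquad\fm b=[Q,\eta_b].
\]
Since $e$ is a submersion, $Z=Q\times_MQ$ is a manifold. Let $p_1,p_2:Z\to Q$ be the projections. Let $F_1,F_2$ be the fibers of $e$ in the two factors, which have odd dimension, and orient $Z$ locally as $F_2\times F_1\times M$.

\begin{lem}\label{fubini}
\textup{(i)} For even, compactly supported $\beta_1,\beta_2\in\Omega^\ast(Q,e^\ast\End E)$,
\[
\int_Z\tr(p_1^\ast\beta_1\;p_2^\ast\beta_2)=\omega(e_\ast\beta_1,e_\ast\beta_2).
\]
\textup{(ii)} $\fm a\bullet\fm b=\varepsilon_\ast[Z,\,p_1^\ast\eta_a\,p_2^\ast\eta_b]$.
\end{lem}

\begin{proof}
(i) By a partition of unity, we may assume that each $\beta_j$ is supported in a chart in which $e$ is a projection. Only the part $\nu_jx_j$ of $\beta_j$ that contains the coordinate volume form $\nu_j$ of $F_j$ contributes to either side. Since $\nu_1x_1$ is even, $\nu_1x_1\nu_2x_2=\nu_2\nu_1x_1x_2$. The claim is now Fubini's theorem.

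(ii) We have $\fm a\times\fm b=[Q\times Q,\eta]$, where $\eta=\eta_a\times\eta_b$. By naturality, the cap product in $\tau$ may be computed in $Q\times Q$. There it is $[\cN',\eta\,(e\times e)^\ast u]$, where $\cN'=(e\times e)^{-1}\cN$. For a closed form $\theta$ on $\cN'$, equations \eqref{proj} and \eqref{thom} give
\[
\int_{\cN'}\eta\,\theta\,(e\times e)^\ast u=-\int_M\Delta^\ast(e\times e)_\ast(\eta\,\theta)=\int_Z\eta\,\theta,
\]
because the fiber of $e\times e$ is $F_1\times F_2=-F_2\times F_1$. So the cap product is $[Z,\eta|_Z]$. The retraction leaves this class unchanged, since $Z$ already maps to $LM\times_MLM$.
\end{proof}

\section{Generalized holonomy}\label{sec-hol}

Let $\alpha\in\cL_1$, and let $\gamma:K\times S^1\to M$ be a family of loops. Let $g_t:E_{\gamma(q,t)}\to E_{\gamma(q,0)}$ be the $\nabla$-parallel transport back along the loop. Consider the even forms
\[
\alpha_t=g_t\,(\iota_{\partial_t}\gamma^\ast\alpha)|_{K\times\{t\}}\,g_t^{-1}\in\Omega^\ast(K,e^\ast\End E).
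\]
At each point of $K$, the equation $\dot V_t=V_t\alpha_t$ with $V_0=1$ is a linear differential equation in a finite-dimensional algebra. Its solution is smooth, even and invertible, and is given by the convergent series
\begin{equation}\label{series}
V_t=\sum_{k\ge0}\ \int_{0\le t_1\le\dots\le t_k\le t}\alpha_{t_1}\cdots\alpha_{t_k}\,dt_1\cdots dt_k.
\end{equation}

\begin{defn}
The \emph{generalized holonomy} of $\alpha$ is $W_\alpha=V_1g_1$, and its \emph{Wilson loop} is $\W_\alpha=\tr W_\alpha$. Both are natural in $K$, and so are forms on $LM$.
\end{defn}

This is the Wilson loop of \cite[Definition 6.1]{AZ}. There $W_\alpha$ is written as the product of $hol=g_1$ and $g_1^{-1}V_1g_1$, which is the series with each factor transported to time $1$.

\begin{lem}\label{concat}
On $LM\times_MLM$ we have $\varepsilon^\ast W_\alpha=p_1^\ast W_\alpha\;p_2^\ast W_\alpha$.
\end{lem}

\begin{proof}
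By its differential equation, $W_\alpha(q)$ is the ordinary parallel transport from $t=1$ to $t=0$ for the connection $\nabla_{\partial_t}+\iota_{\partial_t}\gamma^\ast\alpha$ on the bundle over $[0,1]$ with fibers $\bigwedge T_q^\ast K\otimes E_{\gamma(q,t)}$. A reparametrization independent of $q$ pulls this connection back, and so leaves the transport unchanged. Transport over two consecutive intervals is the product of the two transports.
\end{proof}

\begin{prop}\label{cartan}
Let $K$ carry a circle action $\phi_t$ for which $K\to LM$ is equivariant, and let $\iota$ be contraction with its generator. Let $\alpha,h\in\cL_1$, and use the same letters for their pullbacks by $e$. Then, on $K$:
\begin{enumerate}
\item[(i)] $\W_\alpha$ is basic, that is, $\iota\W_\alpha=0$ and $\phi_t^\ast\W_\alpha=\W_\alpha$;
\item[(ii)] if $\alpha\in\MC$, then $d_\alpha W_\alpha=0$, and hence $d\W_\alpha=0$;
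\item[(iii)] $\frac{d}{ds}\big|_{s=0}\W_{\alpha+sh}=\int_0^1\phi_t^\ast\,\iota\tr(W_\alpha h)\,dt$.
\end{enumerate}
\end{prop}

\begin{proof}
We work with operators on $\Omega^\ast(K,e^\ast E)$, on which $\End E$-valued forms act by multiplication. Put
\[
D=d_\nabla+\alpha,\qquad L=D\iota+\iota D=d_\nabla\iota+\iota d_\nabla+\iota(\alpha),\qquad T_t=g_t\phi_t^\ast,\qquad U_t=V_tT_t.
\]
Cartan's formula reads $\dot T_t=T_t(d_\nabla\iota+\iota d_\nabla)$. Since $\gamma(q,t)=e(\phi_tq)$, we have $\alpha_t=T_t\,\iota(\alpha)\,T_t^{-1}$. As $\phi_1$ is the identity, it follows that
\begin{equation}\label{flow}
\dot U_t=U_tL,\qquad U_0=1,\qquad U_1=W_\alpha.
\end{equation}
A differential operator $Y$ that commutes with $L$ therefore commutes with every $U_t$, because $\frac{d}{dt}(U_tYU_t^{-1})=U_t(LY-YL)U_t^{-1}=0$. Also, the trace is invariant under conjugation by $V_tg_t$, so every $\End E$-valued form $x$ satisfies
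\begin{equation}\label{trace}
\tr(U_txU_t^{-1})=\phi_t^\ast\tr x.
\end{equation}

(i) Since $\iota^2=0$, the operator $\iota$ commutes with $L$, and hence with $W_\alpha$. This says that $\iota(W_\alpha)=0$. Taking $Y=L$ shows that $W_\alpha$ commutes with $L$, and hence with every $U_t$. Now \eqref{trace} gives $\phi_t^\ast\W_\alpha=\W_\alpha$.

(ii) If $\alpha\in\MC$, then $D^2=0$. So $D$ commutes with $L$, and hence with $W_\alpha$. This says that $d_\alpha W_\alpha=0$, and $d\tr=\tr d_\alpha$.

(iii) Write $\delta$ for $\frac{d}{ds}\big|_{s=0}$. Then $\delta L=\iota(h)$, and \eqref{flow} gives $\frac{d}{dt}\bigl((\delta U_t)U_t^{-1}\bigr)=U_t\,\iota(h)\,U_t^{-1}$. Integrate, and multiply on the right by $W_\alpha$, which commutes with $U_t$:
\[
\delta W_\alpha=\int_0^1U_t\,\iota(h)W_\alpha\,U_t^{-1}\,dt.
\]
Apply \eqref{trace}, and note that $\tr(\iota(h)W_\alpha)=\iota\tr(W_\alpha h)$ because $\iota(W_\alpha)=0$.
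\end{proof}

A smooth map from a manifold to $LM\times_{S^1}S^\infty$ pulls the circle bundle back to an equivariant family of loops. So by (i), $\W_\alpha$ descends to a form $\bW_\alpha$ on $LM\times_{S^1}S^\infty$. By (ii), this form is closed when $\alpha\in\MC$.

\begin{defn}
For $a\in\HS_{2\ast}(LM)$ and $\alpha\in\MC$, put $\Psi_a(\alpha)=\langle a,\bW_\alpha\rangle$.
\end{defn}

\section{Hamiltonian vector fields and the Lie algebra map}\label{sec-ham}

We return to the classes $a,b$ and the bundle $\pi:Q\to B$ of Section \ref{sec-cycles}.

\begin{lem}\label{ham}
The function $\Psi_a$ belongs to $\cO(\Mc)$, and $X_a=e_\ast(\eta_aW_\alpha)$ is a Hamiltonian vector of $\Psi_a$ at $\alpha\in\MC$.
\end{lem}

\begin{proof}
By \eqref{series}, $f(\alpha)=\int_B\eta_a\bW_\alpha$ is a convergent power series on $\cL_1$, and it restricts to $\Psi_a$ on $\MC$. The form $X_a$ is odd because the fibers of $e$ have odd dimension. For a circle bundle, $\pi^\ast\pi_\ast\theta=\int_0^1\phi_t^\ast\iota\theta\,dt$. So Proposition \ref{cartan}(iii) and \eqref{proj} give, for every $h\in\cL_1$,
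\[
df_\alpha(h)=\int_B\eta_a\,\pi_\ast\tr(W_\alpha\,e^\ast h)=\int_Q\eta_a\tr(W_\alpha\,e^\ast h)=\omega(X_a,h).
\]
Now let $\alpha\in\MC$ and $h=d_\alpha c$, with $c\in\cL_0$. By Proposition \ref{cartan}(ii), the integrand on $Q$ is the differential of the compactly supported form $\eta_a\tr(W_\alpha\,e^\ast c)$. Hence $df_\alpha(d_\alpha c)=0$, and $\Psi_a\in\cO(\Mc)$. Integrating by parts, $\omega(d_\alpha X_a,c)=\omega(X_a,d_\alpha c)=0$ for all $c\in\cL_0$, so $X_a$ is a cocycle.
\end{proof}

\begin{thm}\label{main}
Let $G$ be $\Gl(n,\R)$ or $\Gl(n,\C)$. Then $\Psi:\HS_{2\ast}(LM)\to\cO(\Mc)$ is a Lie algebra homomorphism: $\{\Psi_a,\Psi_b\}=\Psi_{[a,b]}$ for all $a,b$.
\end{thm}

\begin{proof}
The map $\Psi$ is linear by its definition. For $\alpha\in\MC$,
\begin{align*}
\{\Psi_a,\Psi_b\}(\alpha)
&=\omega\bigl(e_\ast(\eta_aW_\alpha),\,e_\ast(\eta_bW_\alpha)\bigr)&&\text{by Lemma \ref{ham}}\\
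&=\int_Zp_1^\ast\eta_a\;p_2^\ast\eta_b\,\tr(p_1^\ast W_\alpha\;p_2^\ast W_\alpha)&&\text{by Lemma \ref{fubini}(i)}\\
&=\int_Zp_1^\ast\eta_a\;p_2^\ast\eta_b\;\varepsilon^\ast\W_\alpha&&\text{by Lemma \ref{concat}}\\
&=\langle\fm a\bullet\fm b,\,\W_\alpha\rangle&&\text{by Lemma \ref{fubini}(ii).}
\end{align*}
Since $\W_\alpha$ is the pullback of $\bW_\alpha$, the last line is $\langle[a,b],\bW_\alpha\rangle=\Psi_{[a,b]}(\alpha)$ by \eqref{bracket}.
\end{proof}

\section{Unoriented strings}\label{sec-unor}

Let $i$ be the reversal of loops, $(i\gamma)(t)=\gamma(-t)$. It acts on $LM\times_{S^1}S^\infty$ by $(\gamma,z)\mapsto(i\gamma,\bar z)$, and hence on $\HS_\ast(LM)$. When $G$ is a subgroup of a general linear group, $\Mc$ and $\Psi$ are defined as before, with $\Omega^\ast(M,\mathrm{ad}P)\subset\cL$ in place of $\cL$. The formula of \cite[Theorem 8.3]{AZ} is then a formal consequence of Theorem \ref{main}.

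\begin{cor}
If $G$ is $\mathrm O(p,q)$, $\mathrm O(n,\C)$, $\mathrm U(p,q)$, $\mathrm{Sp}(n,\R)$ or $\mathrm{Sp}(p,q)$, and $a,b\in\HS_{2\ast}(LM)$, then
\[
\{\Psi_a,\Psi_b\}=\tfrac12\bigl(\Psi_{[a,b]}+\Psi_{[a,i(b)]}\bigr).
\]
\end{cor}

\begin{proof}
Each group is $\{g\mid g^\dagger g=1\}$ in a real, complex or quaternionic matrix algebra, where $\dagger$ is the adjoint for the defining form, and $\tr x^\dagger=\tr x$. Theorem \ref{main} holds for quaternionic matrices too, since its proof uses only that $\tr(xy)$ is symmetric and nondegenerate. The involution $\sigma x=-x^\dagger$ of $\cL$ preserves $d_\nabla$, the bracket and $\omega$, and its fixed space is $\Omega^\ast(M,\mathrm{ad}P)$.

Reversing a path inverts parallel transport, so $i^\ast W_\alpha=W_\alpha^{-1}$. The differential equation for $V_t$ gives $W_{\sigma\alpha}=(W_\alpha^{-1})^\dagger$. Taking traces, we find $\Psi_{i(b)}=\Psi_b\circ\sigma$ for the general linear group. So at a point $\alpha$ fixed by $\sigma$, the form $\sigma X_b$ is a Hamiltonian vector of $\Psi_{i(b)}$. On the fixed space, $\Psi_a$ has the Hamiltonian vector $\frac12(X_a+\sigma X_a)$, and similarly for $b$. The bracket for $G$ is therefore
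\[
\tfrac14\,\omega(X_a+\sigma X_a,\,X_b+\sigma X_b)=\tfrac12\bigl(\omega(X_a,X_b)+\omega(X_a,\sigma X_b)\bigr).
\]
By Theorem \ref{main}, the two terms on the right are $\Psi_{[a,b]}(\alpha)$ and $\Psi_{[a,i(b)]}(\alpha)$.
\end{proof}

\end{document}
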